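\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\inv}{^{-1}}
\newcommand{\mc}{m_{\mathrm{conv}}}
\newcommand{\ud}{\overline{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The optimal lower bound in the Roth theorem for countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Roth theorem, non-amenable group, popular difference, triforce}
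\begin{abstract}
Consider two commuting, jointly ergodic actions of a countably infinite group $G$, which need not be amenable.
We identify the largest function $M_G$ for which $\mu(A\cap T_1^gA\cap T_1^gT_2^gA)>M_G(\mu(A))-\epsilon$ always holds on a syndetic set.
We compute $M_G$ at the densities $(n-1)(n-2)/n^2$ for all large $n$, and show that between these densities it strictly exceeds the bound of Mandache and Berger for corners in abelian groups.
In particular, Mandache's triforce function is not convex.
\end{abstract}
\maketitle

\section*{Introduction}
Let $T_1,T_2$ be commuting measure-preserving actions of a countable group $G$ on a probability space $(X,\mu)$, and suppose that the resulting action of $G\times G$ is ergodic.
We ask how large the correlation $c_g=\mu(A\cap T_1^gA\cap T_1^gT_2^gA)$ has to be on a syndetic set of $g$.
Chu \cite{Chu} obtained the lower bound $\mu(A)^4-\epsilon$ for $G=\Z$, and Chu and Zorin-Kranich \cite{CZ} extended it to amenable groups.
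Donoso and Sun \cite{DS} showed that for $G=\Z$ no smaller exponent works.
Beyond amenable groups, positivity of $c_g$ is due to Bergelson and McCutcheon \cite{BM}, and the fourth power bound was proved for minimally almost periodic groups by Bergelson, Robertson, and Zorin-Kranich \cite{BRZ}.

More is known about the combinatorial counterpart of the question.
For measurable $\phi:[0,1]^3\to[0,1]$ write $\phi^{(i)}=\int\phi\dif x_i$ and
\[
\Theta(\phi)=\int\phi^{(1)}\phi^{(2)}\phi^{(3)},
\qquad
m(\delta)=\inf\Big\{\Theta(\phi):\int\phi=\delta\Big\}.
\]
The number $\Theta(\phi)$ is called the \emph{triforce density}.
Let $\mc$ be the largest convex minorant of $m$.
Mandache \cite{Man} proved that the density of corners with a popular difference that can be guaranteed in a subset of $\mathbb F_p^n\times\mathbb F_p^n$ of density $\delta$ lies between $\mc(\delta)$ and $m(\delta)$.
He pointed out that convexity of $m$ would close this gap.
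Berger \cite{Ber} extended the lower bound to all compact abelian groups.
Fox, Sah, Sawhney, Stoner, and Zhao \cite{FSSSZ} showed that $m(\delta)=\delta^{4-o(1)}$ and $m(\delta)/\delta^4\to\infty$ as $\delta\to0$.

The optimal bound is given by a variant of this problem that includes a compact group.
A \emph{model} over a compact metrizable group $K$ is a jointly measurable family of functions $\phi_{a,b}:[0,1]^3\to[0,1]$, $(a,b)\in K^2$.
Its \emph{density} is its integral over $K^2\times[0,1]^3$, and its \emph{correlation function} is the continuous function
\begin{equation}\label{eq:kappa}
\kappa_\phi(g)=\int_{K^2}\int_{[0,1]^3}\phi^{(1)}_{a,b}\,\phi^{(3)}_{ga,b}\,\phi^{(2)}_{ga,gb}\dif x\dif a\dif b,\qquad g\in K.
\end{equation}
Let $M_G(\delta)$ be the infimum of $\max_K\kappa_\phi$ over all models of density $\delta$ over \emph{compactifications} of $G$, that is, over groups $K$ equipped with a homomorphism $G\to K$ with dense image.
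Let $M_*(\delta)$ be the same infimum with $K$ unrestricted.
Then (Lemma~\ref{lem:models})
\begin{equation}\label{eq:chain}
\delta^4<\mc(\delta)\le M_*(\delta)\le M_G(\delta)\le m(\delta),\qquad 0<\delta<1.
\end{equation}

\begin{theorem}\label{thm:erg}
Let $G$ be a countable group and let $T_1,T_2$ be commuting, jointly ergodic, measure-preserving $G$-actions on a probability space $(X,\mu)$.
For every measurable $A\subset X$ and every $\epsilon>0$ the set
\[
R_\epsilon=\{g\in G:\mu(A\cap T_1^gA\cap T_1^gT_2^gA)>M_G(\mu(A))-\epsilon\}
\]
is left and right syndetic.
If $G$ is infinite, then the value $M_G(\delta)$ cannot be increased for any $\delta$.
\end{theorem}

For a minimally almost periodic group $G$ the only compactification is trivial, so $M_G=m$.
Our second result evaluates $M_G$ near $1$, simultaneously for all groups.
For $0\le t\le1/2$ put
\[
\delta(t)=(1-t)(1-2t),\qquad h(\delta(t))=(1-t)(1-2t)^4.
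\]

\begin{theorem}\label{thm:value}
There are absolute constants $t_0,c,C>0$ such that for $0<t\le t_0$ and $\delta=\delta(t)$ we have
\[
h(\delta)+c\,t^3\dist(1/t,\Z)\le M_*(\delta)\le m(\delta)\le h(\delta)+C\,t^3\dist(1/t,\Z).
\]
\end{theorem}

\begin{corollary}\label{cor:polygon}
Let $n$ be a sufficiently large integer and $\delta_n=(n-1)(n-2)/n^2$.
Then for every $G$ we have
\[
\mc(\delta_n)=M_G(\delta_n)=m(\delta_n)=\frac{(n-1)(n-2)^4}{n^5}.
\]
The function $\mc$ is affine on $[\delta_n,\delta_{n+1}]$, and $\mc<M_*$ in the interior of this interval.
In particular, $m$ is not convex.
\end{corollary}

The bound also holds for corners in finite groups.
This extends the results of Mandache and Berger to non-abelian groups, where the quasirandom case with the bound $\delta^4$ was treated in \cite{BRZ,Aus15}.
By Corollary~\ref{cor:polygon} it is stronger than their results even for $\mathbb F_2^n$ and for cyclic groups.

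\begin{theorem}\label{thm:combi}
For every $\epsilon>0$ there is $\gamma>0$ with the following property.
If $\Gamma$ is a finite group and $E\subset\Gamma\times\Gamma$ has density $\delta$, then at least $\gamma|\Gamma|$ elements $g\in\Gamma$ satisfy
\[
|E\cap(g,\id)E\cap(g,g)E|>(M_*(\delta)-\epsilon)|\Gamma|^2.
\]
\end{theorem}

We do not know whether $M_G=m$ for all groups, and we have an exact closed formula only at the densities $\delta_n$.
Some smallness assumption on $t$ is necessary: an example in \cite{Man} gives $m(3/4)\le13/32<h(3/4)$.

The proof of Theorem~\ref{thm:erg} follows the plan of \cite{Chu,CZ}.
It uses the magic extensions of Host \cite{Host}, an iteration in the spirit of Austin's sated extensions \cite{Aus10}, and almost periodic weights, which go back to Frantzikinakis \cite{Fra}.
Amenability is avoided by noting that the van der Corput argument works for means that are merely stationary under a random walk.
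Stationarity was used as a substitute for invariance in recurrence problems by Furstenberg and Glasner \cite{FG}.
The appearance of $\Theta$ on the fibers over a compact factor is Mandache's idea.
Theorem~\ref{thm:value} rests on a stability theorem for $\Theta$ and a spectral integrality argument.
The extremal function at $\delta_n$ is the indicator of three distinct colors out of $n$, whose case $n=3$ appears in \cite[Theorem B.1]{CZ}.
The resulting picture resembles the theorems of Goodman \cite{Goo} and Bollob\'as \cite{Bol} on triangles in graphs.

\section{Preliminaries}
\subsection{Measure-preserving systems}
A \emph{system} is a standard probability space with two commuting measure-preserving left $G$-actions.
It is \emph{ergodic} if the action of $G\times G$ is.
Standardness is no restriction in Theorem~\ref{thm:erg}, since one can pass to the factor $\{0,1\}^{G\times G}$ generated by $A$.
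We write $T_{1,2}^g=T_1^gT_2^g$, and $I_1,I_2,I_{1,2}$ for the $\sigma$-algebras of sets invariant under $T_1,T_2,T_{1,2}$.
For a function $f$ we put $T^gf=f\circ T^g$, so that $T^{lg}f=T^g(T^lf)$.
Functions are real-valued, except when representations are discussed.
Elements of $G$ and their images in a compactification are denoted by the same letter.

\subsection{Stationary means}
Fix a probability measure $\sigma$ on $G$ with full support, and let $\rho_N=\frac1N\sum_{n=1}^N\sigma^{*n}$.
A mean $\M$ on $\ell^\infty(G)$ is \emph{stationary} if $\M_gu(g)=\M_g\sum_l\sigma(l)u(lg)$ for all $u$.
The same identity then holds with $\rho_N$ in place of $\sigma$.
If $T$ is a measure-preserving action with invariant $\sigma$-algebra $I$, then
\begin{equation}\label{eq:met}
\sum_l\rho_N(l)T^lf\to\E(f|I)\quad\text{in }L^2.
\end{equation}
This is von Neumann's theorem for the contraction $\sum_l\sigma(l)T^l$, whose fixed vectors are $T$-invariant by strict convexity.
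A set $S\subset G$ is \emph{left syndetic} if $FS=G$ for some finite $F$.

\begin{lemma}\label{lem:means}
\begin{enumerate}
\item If $S$ is not left syndetic, then $\M1_S=0$ for some stationary mean $\M$.
\item If $S$ is left syndetic, then $\M1_S>0$ for every stationary mean $\M$.
\item For every stationary mean, $\M_g\int f'\,T^gf\dif\mu=\int f'\,\E(f|I)\dif\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose finite sets $F_N$ with $\rho_N(F_N)\to1$ and elements $k_N\notin F_N\inv S$.
Any weak$^*$ cluster point of the means $u\mapsto\sum_g\rho_N(g)u(gk_N)$ vanishes on $1_S$.
It is stationary because $\|\sigma*\rho_N-\rho_N\|_1\le2/N$.

(2) If $FS=G$, then $\sum_l\sigma(l)1_S(lg)\ge\min_{F\inv}\sigma$ for all $g$.

(3) By stationarity we may replace $f$ by $\sum_l\rho_N(l)T^lf$. Now use \eqref{eq:met}.
\end{proof}

\subsection{Models}
\begin{lemma}\label{lem:models}
The functions $m,M_*,M_G$ are nondecreasing and $3$-Lipschitz, and \eqref{eq:chain} holds.
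\end{lemma}
\begin{proof}
The correlation function is monotone in $\phi$, and $|\kappa_\phi-\kappa_{\phi'}|\le3\|\phi-\phi'\|_1$.
Moving $\phi$ linearly towards $0$ or $1$ gives the first claim.
The trivial compactification gives $M_G\le m$.
Since $\kappa_\phi(\id)=\int\Theta(\phi_{a,b})\dif a\dif b$, Jensen's inequality gives $\mc\le M_*$.

We have $m(\delta)\ge\delta^4$ by \cite{Man}, and $m(\delta^n)\le m(\delta)^n$ by taking tensor powers.
Equality $m(\delta)=\delta^4$ for some $0<\delta<1$ would therefore contradict the fact that $m(\delta)/\delta^4\to\infty$ as $\delta\to0$ \cite[Theorem 1.2]{FSSSZ}.
As $m$ is continuous, each point on the graph of $\mc$ is a convex combination of two points on the graph of $m$.
Strict convexity of $\delta^4$ now gives $\mc(\delta)>\delta^4$.
\end{proof}

\section{Magic extensions with compact coordinates}
Let $\mu_2$ be the relatively independent square of $\mu$ over $I_2$.
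For bounded $f$ let $[f]$ be the squared norm of the projection of $f\otimes f$ onto the $T_1\times T_1$-invariant functions in $L^2(\mu_2)$.
By \eqref{eq:met},
\begin{equation}\label{eq:box}
[f]=\lim_N\sum_{l,l'}\rho_N(l)\rho_N(l')\,\|\E(T_1^lf\cdot T_1^{l'}f|I_2)\|_2^2.
\end{equation}
In particular, $[f]$ does not change when $f$ is lifted to an extension.

\begin{definition}
A system is \emph{magic} if $[f]=0$ for every bounded $f\perp I_1\vee I_2$.
\emph{Complete coordinates} on a system are measurable maps $a,b$ to a compactification $K$ of $G$ such that
\[
(a,b)\circ T_1^gT_2^l=(ga,lb),
\]
every finite-dimensional $T_1$-invariant subspace of $L^2(I_2)$ consists of functions of $a$, and every finite-dimensional $T_2$-invariant subspace of $L^2(I_1)$ consists of functions of $b$.
\end{definition}
The distribution of $(a,b)$ is invariant under a dense subgroup of $K^2$, so it is the Haar measure.

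\begin{proposition}\label{prop:extension}
Every ergodic system has an ergodic magic extension with complete coordinates.
\end{proposition}
\begin{proof}
We use two ways of extending an ergodic system $X$.
In both we pass to an ergodic component of an extension; almost every such component is again an extension of $X$.

First, let $|f|\le1$.
Following Host, let $\mu^\square$ be the relatively independent square of $\mu_2$ over the $T_1\times T_1$-invariant sets.
It is preserved by the commuting actions $T_1\times T_1\times\Id\times\Id$ and $T_2\times\Id\times T_2\times\Id$, and the first coordinate is a factor map onto $X$.
Each of the other three coordinates is fixed by one of the two actions.
Since $[f]=\int f^{\otimes4}\dif\mu^\square$, some ergodic component is an extension of $X$ in which
\begin{equation}\label{eq:task}
[f]\le\|\E(f|I_1\vee I_2)\|_1.
\end{equation}
This inequality persists in all further extensions.

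Second, say that an irreducible representation $\pi:G\to U(d)$ \emph{occurs} in $X$ if, for $i=1$ or $i=2$, the equations $v\circ T_i^g=\pi(g)v$, $g\in G$, have a nonzero solution $v\in L^2(X;\mathbb C^d)$.
By orthogonality and separability, only countably many inequivalent $\pi$ occur.
For such $\pi$, an ergodic component of $X\times U(d)^2$ is an extension that carries $U(d)$-valued maps with $(a_\pi,b_\pi)\circ T_1^gT_2^l=(\pi(g)a_\pi,\pi(l)b_\pi)$.

By a diagonal enumeration we build a tower of ergodic extensions $X=X_0\leftarrow X_1\leftarrow\cdots$ with the following property.
For each $n$, the first step is eventually performed for every $f$ in a countable $L^1$-dense subset of the unit ball of $L^\infty(X_n)$, and the second for every $\pi$ that occurs in $X_n$.
The inverse limit $X_\infty$ is ergodic.
Both sides of \eqref{eq:task} are $L^1$-continuous on the unit ball of $L^\infty(X_\infty)$, so \eqref{eq:task} holds on that ball, and $X_\infty$ is magic.

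Every $\pi$ that occurs in $X_\infty$ occurs in some $X_n$, as one sees by taking conditional expectations.
Let $K$ be the closure of the image of $G$ in $\prod_\pi U(d_\pi)$, and let $a=(a_\pi)$, $b=(b_\pi)$.
The cosets $Ka$ and $Kb$ are invariant, hence constant.
After multiplying $a$ and $b$ on the right by constants we may assume that they take values in $K$.
If $v$ is $I_2$-measurable and $v\circ T_1^g=\pi(g)v$, then $a_\pi\inv v$ is invariant under both actions, so $v$ is a function of $a$.
The same argument applies to $b$, so the coordinates are complete.
\end{proof}

\section{Stationary averages with almost periodic weights}
In this section and the next, $X$ is an ergodic magic system with complete coordinates $a,b$ in $K$.
Note that $a$, $b$, and $a\inv b$ are measurable with respect to $I_2$, $I_1$, and $I_{1,2}$, respectively.
Put
\[
\mathcal B_0=I_1\vee I_{1,2},\qquad\mathcal B_1=I_1\vee I_2,\qquad\mathcal B_2=I_2\vee I_{1,2}.
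\]

\begin{proposition}\label{prop:char}
Let $\M$ be a stationary mean, $\chi\in C(K)$, and $f_0,f_1,f_2\in L^\infty(X)$.
If $f_i\perp\mathcal B_i$ for some $i$, then
\[
\M_g\,\chi(g)\int f_0\cdot T_1^gf_1\cdot T_{1,2}^gf_2\dif\mu=0.
\]
\end{proposition}
\begin{proof}
We have $g=(a\circ T_{1,2}^g)\,a\inv$ in $K$.
By the Stone--Weierstrass theorem, $\chi(g)$ can thus be approximated uniformly by sums of products $\chi_0(a)\,T_{1,2}^g(\chi_2(a))$.
Since $a$ is measurable with respect to both $\mathcal B_0$ and $\mathcal B_2$, the factors can be absorbed into $f_0$ and $f_2$ without affecting the hypothesis.
So we may assume that $\chi=1$, and also that $|f_i|\le1$.

Let $v_g=T_1^gf_1\cdot T_{1,2}^gf_2$.
Stationarity, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:means}(3) give
\begin{align*}
\Big|\M_g\int f_0v_g\dif\mu\Big|^2
&\le\M_g\Big\|\sum_l\rho_N(l)v_{lg}\Big\|_2^2\\
&=\sum_{l,l'}\rho_N(l)\rho_N(l')\,\M_g\int T_1^lf_1\,T_1^{l'}f_1\cdot T_2^g(T_{1,2}^lf_2\,T_{1,2}^{l'}f_2)\dif\mu\\
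&\le\sum_{l,l'}\rho_N(l)\rho_N(l')\,\|\E(T_1^lf_1\,T_1^{l'}f_1|I_2)\|_2.
\end{align*}
By \eqref{eq:box} the upper limit of the last sum is at most $[f_1]^{1/2}$.
Since $X$ is magic, this settles the case $i=1$.

In the other two cases we may now replace $f_1$ by $\E(f_1|\mathcal B_1)$, and then by a product $uv$ with $u\in L^\infty(I_2)$ and $v\in L^\infty(I_1)$.
The mean becomes
\[
\M_g\int f_0v\cdot T_{1,2}^g(uf_2)\dif\mu=\int\E(f_0v|I_{1,2})\,\E(uf_2|I_{1,2})\dif\mu,
\]
which vanishes if $f_0\perp\mathcal B_0$ or $f_2\perp\mathcal B_2$.
\end{proof}

\section{The model of a set and the recurrence theorem}
The next lemma is a version of \cite[Lemma 4.3]{CZ}.

\begin{lemma}\label{lem:indep}
For $u\in L^\infty(I_2)$, $v\in L^\infty(I_1)$, and $w\in L^\infty(I_{1,2})$ we have
\[
\int uvw\dif\mu=\int\E(u|a)\,\E(v|b)\,\E(w|a\inv b)\dif\mu.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:met} the function $\E(u|I_1)$ is invariant under both actions, hence constant.
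Thus $I_1$ and $I_2$ are independent, and $L^2(\mathcal B_1)=L^2(I_2)\otimes L^2(I_1)$, with $T_{1,2}$ acting as $T_1\otimes T_2$.
Again by \eqref{eq:met}, $\E(uv|I_{1,2})$ is an invariant vector in this tensor product.
Such a vector defines a Hilbert--Schmidt intertwining operator, so it lies in the closed span of tensor products of finite-dimensional invariant subspaces.
By completeness it is a function of $(a,b)$, and by invariance it is a function of $a\inv b$.
Hence we may replace $w$ by $\E(w|a\inv b)$.
Finally, $\E(uv|a,b)=\E(u|a)\E(v|b)$ by independence.
\end{proof}

\begin{proposition}\label{prop:model}
For every measurable $f:X\to[0,1]$ there is a model $\phi$ over $K$ of density $\int f\dif\mu$ such that for all $g\in G$
\[
\int\E(f|\mathcal B_0)\cdot T_1^g\E(f|\mathcal B_1)\cdot T_{1,2}^g\E(f|\mathcal B_2)\dif\mu=\kappa_\phi(g).
\]
\end{proposition}
\begin{proof}
Let $Y_1,Y_2,Y_3$ be real random variables that generate $I_2,I_1,I_{1,2}$, and write $(a_1,a_2,a_3)=(a,b,a\inv b)$.
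Using quantile functions, choose measurable $\xi_i:K\times[0,1]\to\mathbb R$ such that $\xi_i(k,\cdot)$ has the conditional law of $Y_i$ given $a_i=k$.
The conditional law of $Y_1\circ T_1^g$ given $a=k$ is that of $\xi_1(gk,\cdot)$.
By Lemma~\ref{lem:indep}, the triple $(Y_1\circ T_1^g,Y_2,Y_3)$ therefore has the same law as
\begin{equation}\label{eq:law}
\big(\xi_1(ga,x_1),\ \xi_2(b,x_2),\ \xi_3(a\inv b,x_3)\big)\quad\text{on }K^2\times[0,1]^3.
\end{equation}
Write $\E(f|Y_1,Y_2,Y_3)=F(Y_1,Y_2,Y_3)$ with $0\le F\le1$, and let $\phi_{a,b}(x)$ be the value of $F$ at \eqref{eq:law} with $g=\id$.

Let $\{i,j,k\}=\{1,2,3\}$.
Since $a_j$ is a function of $Y_j$, it is almost surely determined by $\xi_j(a_j,x_j)$.
Moreover, $a_j$ and $a_k$ determine $(a,b)$.
Hence $\phi^{(i)}_{a,b}=F_i(\xi_j(a_j,x_j),\xi_k(a_k,x_k))$ for some function $F_i$, and consequently $F_i(Y_j,Y_k)=\E(f|Y_j,Y_k)$.
The integral in the statement equals
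\[
\int F_1(Y_2,Y_3)\,F_3(Y_1\circ T_1^g,Y_2)\,F_2(Y_1\circ T_1^g,Y_3)\dif\mu.
\]
By \eqref{eq:law} and the identity $(ga)\inv(gb)=a\inv b$, this is \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
By Proposition~\ref{prop:extension} we may assume that $X$ is magic and has complete coordinates.
Let $\phi$ be the model of $f=1_A$ and put $B=\max\kappa_\phi\ge M_G(\mu(A))$.
We have $c_{g\inv}=\int f\cdot T_1^gf\cdot T_{1,2}^gf\dif\mu$.

Suppose that $R_\epsilon\inv$ is not left syndetic, and let $\M$ be a stationary mean that vanishes on it.
Put $\chi=(\kappa_\phi-B+\epsilon/2)_+\in C(K)$.
The preimage in $G$ of a nonempty open subset of $K$ is left syndetic, so $\M\chi>0$ by Lemma~\ref{lem:means}(2).
Propositions~\ref{prop:char} and~\ref{prop:model} give
\[
(B-\epsilon)\M\chi\ge\M_g\,\chi(g)c_{g\inv}=\M_g\,\chi(g)\kappa_\phi(g)\ge(B-\epsilon/2)\M\chi,
\]
a contradiction.
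Hence $R_\epsilon$ is right syndetic.
Interchanging $T_1$ and $T_2$ replaces $c_g$ by $c_{g\inv}$, so $R_\epsilon$ is left syndetic as well.
Optimality follows from Proposition~\ref{prop:sharp}.
\end{proof}

\section{Stability for the triforce density}
In this section and the next, $t>0$ is small, $s=1-2t$, and all implied constants are absolute.
We work on a product $\Omega_1\times\Omega_2\times\Omega_3$ of probability spaces.
The symbol $\|\cdot\|$ denotes the $L^2$ norm, and $\E_j$ is the conditional expectation on the $j$-th coordinate.
Whenever $i,j,k$ appear together they are distinct, and in a sum over one of them the other two are taken in a fixed order.

A \emph{triple} $U=(U_1,U_2,U_3)$ consists of bounded functions such that $U_i$ does not depend on $x_i$.
It can be viewed as a weighted tripartite graph.
Note that $\E_k(U_iU_j)=\E_kU_i\cdot\E_kU_j$.
To a function $\phi$ with values in $[0,1]$ we associate the triple
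\begin{equation}\label{eq:U}
U_i=1-\phi^{(i)}/s.
\end{equation}
In the extremal example $t=1/n$, and $U$ is a disjoint union of $n$ complete tripartite graphs.
We measure the failure of this structure by
\begin{gather*}
N(R)=\int\min(R^2,t|R|),\qquad\Pi(H)=\sum_k\int H_iH_j(1-H_k),\\
\Delta(U,H)=\sum_iN(U_i-H_i)+\sum_{i\ne j}\Big(\|\E_jH_i-t\|^2+\big\|\E_j|U_i-H_i|\big\|^2\Big).
\end{gather*}
We have $N(R+R')\le4N(R)+4N(R')$.
We will often use the following fact, which is proved by separating the cases $y\le2\ell$ and $y>2\ell$:
\begin{equation}\label{eq:trunc}
0\le y\le\ell+z,\quad\ell>0\text{ constant}\quad\Longrightarrow\quad\|y\|^2\le2\ell\int y+4\|z\|^2.
\end{equation}

\subsection{Two estimates for triangles}
\begin{lemma}\label{lem:light}
Let $H,R$ be triples with $0\le H_i\le1$ and $|R_i|\le\theta$, where $\theta\ge t$. Then
\[
\int\prod_i(H_i+R_i)\le\int H_1H_2H_3+\sum_k\int H_iH_jR_k+O(\theta\Delta(H+R,H)).
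\]
\end{lemma}
\begin{proof}
We have $\int|R_1R_2R_3|\le\theta\int\E_3|R_1|\cdot\E_3|R_2|$.
For the terms $H_iR_jR_k$ use $2|R_jR_k|\le R_j^2+R_k^2$ and
\[
\int H_iR_j^2\le t\int R_j^2+\theta\,\|\E_kH_i-t\|\,\big\|\E_k|R_j|\big\|,\qquad t\int R_j^2\le\theta N(R_j).\qedhere
\]
\end{proof}

The following lemma is the heart of the argument.

\begin{lemma}\label{lem:core}
Let $H$ be a triple with $0\le H_i\le1$, and put $\alpha_i=\int H_i$ and $\gamma_i=\int H_i(1-H_i)$.
Let $\tau>0$ satisfy $\nu:=3\tau-\sum_i\alpha_i\ge0$.
Suppose that $\xi_i,\lambda_i$ are bounded functions on $\Omega_i$ with $\int\xi_i=0$, $0\le\lambda_i\le\alpha_i$, $\int\lambda_i\le\gamma_i$, and
\[
\E_i(H_j+H_k)\le Y_i:=3\tau-\alpha_i+\lambda_i+\xi_i.
\]
Then
\[
\tau^2+\frac{19}{20}\sum_i\|\xi_i\|^2-\int H_1H_2H_3\gtrsim\tau\Big(\nu+\sum_i\gamma_i\Big)+\sum_{i\ne j}\|\E_jH_i-\tau\|^2+\Pi(H).
\]
\end{lemma}
\begin{proof}
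Put
\[
P_i=\E_iH_j^{3/2},\quad Q_i=\E_iH_k^{3/2},\quad S_i=\E_i(H_j^2+H_k^2),\quad n_i=Y_i-S_i\ge0,
\]
and let $r_i=3\tau-\alpha_i\ge0$ and $\beta_i=\alpha_i-\tau$.
By the inequality of arithmetic and geometric means,
\[
J:=\frac13\sum_i\int P_iQ_i-\int H_1H_2H_3\ge0.
\]
We estimate $4P_iQ_i=(P_i+Q_i)^2-(P_i-Q_i)^2$.

Omit the index $i$ for a moment.
The Cauchy--Schwarz inequality gives $(P+Q)^2\le SY$.
Using $S\le3\tau+\xi$ in the term $S\lambda$ and $S=r+\lambda+\xi-n$ in the term $S\xi$, we get
\[
SY\le rS+3\tau\lambda+r\xi+\xi^2+\xi(2\lambda-n).
\]
Where $\xi\ge0$, the last term is at most $10\xi^2+\alpha\lambda/10$.
Where $\xi<0$, we have $(n-2\lambda)_+\le\min(n,r)$, so that term is at most $10\xi^2+rn/40$.
Since
\[
\int S_i=r_i-\nu-\gamma_j-\gamma_k,\qquad\int n_i\le\nu+\gamma_1+\gamma_2+\gamma_3,
\]
we obtain
\[
\|P_i+Q_i\|^2\le r_i^2-\frac{39}{40}r_i(\nu+\gamma_j+\gamma_k)+\gamma_i\Big(3\tau+\frac{\alpha_i}{10}+\frac{r_i}{40}\Big)+11\|\xi_i\|^2.
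\]
Now $\sum r_i^2=12\tau^2+4\tau\nu+\sum\beta_i^2$, $\sum r_i=6\tau+\nu$, and $r_j+r_k=3\tau+\alpha_i+\nu$.
Therefore
\begin{multline}\label{eq:plus}
\sum_i\|P_i+Q_i\|^2\le12\tau^2+11\sum_i\|\xi_i\|^2+\sum_i\beta_i^2-1.85\tau\nu-0.975\nu^2\\
-\sum_i\gamma_i(0.9\alpha_i-0.15\tau+0.975\nu).
\end{multline}

Next write $\int H_i^{3/2}=\alpha_i-\gamma_i'$, so that $0\le\gamma_i'\le\gamma_i$, and put $Z_i=P_i-Q_i-(\alpha_j-\alpha_k)/5$.
Then
\[
\|P_i-Q_i\|^2=\|Z_i\|^2+\tfrac9{25}(\alpha_j-\alpha_k)^2-\tfrac25(\alpha_j-\alpha_k)(\gamma_j'-\gamma_k').
\]
We have $\sum_i(\alpha_j-\alpha_k)^2=3\sum\beta_i^2-\nu^2$ and $\sum_i(\alpha_j-\alpha_k)(\gamma_j'-\gamma_k')=\sum\gamma_i'(3\beta_i+\nu)$.
Hence
\begin{equation}\label{eq:minus}
\sum_i\|P_i-Q_i\|^2\ge\sum_i\|Z_i\|^2+1.08\sum_i\beta_i^2-0.36\nu^2-\sum_i\gamma_i\big(1.2(\beta_i)_++0.4\nu\big).
\end{equation}
Moreover, for each $i$,
\begin{equation}\label{eq:scalar}
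0.08\beta_i^2+\gamma_i\big(0.9\alpha_i-0.15\tau-1.2(\beta_i)_+\big)\ge0.02\beta_i^2+0.15\tau\gamma_i.
\end{equation}
Indeed, the coefficient of $\gamma_i$ on the left is concave in $\alpha_i$ and equals $0.15\tau$ at $\alpha_i=\tau/3$ and at $\alpha_i=3\tau$.
In the remaining range $\alpha_i<\tau/3$ we have
\[
\gamma_i(0.3\tau-0.9\alpha_i)\le\alpha_i(0.3\tau-0.9\alpha_i)\le\tau^2/40\le0.06\beta_i^2.
\]
Subtract \eqref{eq:minus} from \eqref{eq:plus}, apply \eqref{eq:scalar}, and divide by $12$.
Since $11/12<19/20$, the left-hand side of the asserted inequality is at least a positive constant times
\[
D':=J+\tau\nu+\sum_i\big(\|\xi_i\|^2+\|Z_i\|^2+\beta_i^2+\tau\gamma_i\big).
\]

It remains to bound the degrees and $\Pi(H)$ by $D'$.
We have $Y_i-2\tau=\lambda_i+\xi_i-\beta_i$ and $\|\lambda_i\|^2\le3\tau\gamma_i$, so $\|Y_i-2\tau\|^2\lesssim D'$.
As $0\le n_i\le Y_i$, \eqref{eq:trunc} gives $\|n_i\|^2\lesssim D'$.
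Let $p_i=\E_iH_j$ and $q_i=\E_iH_k$.
Then $P_i\le p_i$, $Q_i\le q_i$, and $S_i\le P_i+Q_i\le p_i+q_i\le Y_i$.
It follows that
\[
|p_i+q_i-2\tau|\le|Y_i-2\tau|+n_i,\qquad|p_i-q_i|\le|P_i-Q_i|+n_i,
\]
and so $\|p_i-\tau\|^2+\|q_i-\tau\|^2\lesssim D'$.
Finally,
\[
\Pi(H)=3J+\sum_i\int(p_iq_i-P_iQ_i)\le3J+\sum_i\int n_iY_i\lesssim D'.\qedhere
\]
\end{proof}

\subsection{Functions of prescribed density}
\begin{proposition}\label{prop:stab}
There is $t_1>0$ such that the following holds for $0<t\le t_1$.
Let $0\le\phi\le1$ have integral $\delta=\delta(t)$, and define $U$ by \eqref{eq:U}.
Then there is a $\{0,1\}$-valued triple $A$ with
\[
\Delta(U,A)+t\Big|\sum_i\int A_i-3t\Big|\lesssim\Theta(\phi)-h(\delta).
\]
In particular, $\Theta(\phi)\ge h(\delta)$.
\end{proposition}
\begin{proof}
Put $\psi=1-\phi$, $\zeta_j=(\delta-\E_j\phi)/s$, and $V=\sum_j\|\zeta_j\|^2$.
For $i\ne j$ we have $\E_jU_i=t+\zeta_j$.
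Expanding $\Theta(\phi)=s^3\int\prod(1-U_i)$ gives
\begin{equation}\label{eq:Lambda}
s^{-3}(\Theta(\phi)-h(\delta))=t^2+V-\int U_1U_2U_3.
\end{equation}
Also $-2t/s\le U_i\le1$, so $\E_j|U_i|\le6t+\zeta_j$ and $\int|U_i|\le6t$.

Let $\theta=t^{1/7}$, and call $x_j$ \emph{exceptional} if $\zeta_j(x_j)>\theta^3$.
Let $B_i$ be the indicator of the set where $U_i>\theta$ and neither $x_j$ nor $x_k$ is exceptional.
Then $\E_jB_i\le2\theta^2$ everywhere.
Put $H_i=B_iU_i$ and $R_i=U_i-H_i$, and define $\alpha_i,\gamma_i$ as in Lemma~\ref{lem:core}.
Let
\[
\nu_0=\int\psi\prod_i(1-B_i),\qquad D=V+\sum_{i\ne j}\|\E_jH_i-t\|^2+\Pi(H)+t\Big(\nu_0+\sum_i\gamma_i\Big).
\]
We will show that \eqref{eq:Lambda} is $\gtrsim D$, by way of errors of size $O(\theta D)$.
By \eqref{eq:trunc},
\begin{equation}\label{eq:frac}
\|\E_j(H_i(1-H_i))\|^2\lesssim D\qquad(i\ne j).
\end{equation}

\emph{Step 1: removal of $R$.}
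Let $\hat\phi=\prod(1-H_i)$. Then
\[
|\phi-\hat\phi|\le\phi(1-\hat\phi)+\psi\hat\phi\le\sum_i\phi H_i+\psi\prod_i(1-B_i)+\sum_i\psi(B_i-H_i).
\]
Here $\int\phi H_i=s\gamma_i$.
Since $\psi^{(i)}=2t+sU_i\le2U_i$ where $B_i=1$, we also have $\int\psi(B_i-H_i)\le2\gamma_i$.
Thus
\begin{equation}\label{eq:L1}
\|\phi-\hat\phi\|_1\le3D/t.
\end{equation}
Where $B_3=1$ we have $R_3=0$, and where $B_3=0$ we have
\[
sR_3=(\E_2H_1-t)+(\E_1H_2-t)-\int H_1H_2(1-H_3)\dif x_3+\int(\hat\phi-\phi)\dif x_3.
\]
The first two terms have squared $L^2$ norm at most $D$, and the last two have $L^1$ norm $O(D/t)$.
Hence $N(R_3)\lesssim D$, and likewise for $R_1,R_2$.
Split $|R_i|$ into the parts where $|R_i|\le t$ and where $|R_i|>t$, and apply \eqref{eq:trunc} to $\E_j$ of the second part, which is at most $6t+\zeta_j$.
This gives $\|\E_j|R_i|\|^2\lesssim D$, and so
\begin{equation}\label{eq:Delta}
\Delta(U,H)\lesssim D.
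\end{equation}
Points with an exceptional coordinate contribute at most $\sum_j\theta^{-6}\|\zeta_j\|^2\int|U_j|\le6\theta V$ to $\int U_1U_2U_3$.
At all other points $|R_i|\le\theta(1-H_i)$.
Applying Lemma~\ref{lem:light} to the restrictions of the $R_i$ to non-exceptional pairs, we find
\begin{equation}\label{eq:UH}
\int U_1U_2U_3\le\int H_1H_2H_3+O(\theta D).
\end{equation}

\emph{Step 2: overlaps.}
Let
\[
\omega=\sum_iB_i-1+\prod_i(1-B_i)=B_1B_2+B_1B_3+B_2B_3(1-B_1)\ge0,
\]
and define $\tau$ and $\xi_j$ by $3\tau=\int(\psi+\omega)$ and $\xi_j=\E_j(\psi+\omega)-3\tau$.
Since $\int\psi=3t-2t^2$, we have
\[
3(\tau-t)=\int\omega-2t^2,\qquad\xi_j=s\zeta_j+\E_j\omega-\int\omega.
\]
From $0\le B_i-H_i\le\theta\inv H_i(1-H_i)$ and \eqref{eq:frac} we get $\|\E_jB_i-t\|^2\lesssim\theta^{-2}D$.
Also $\Pi(B)\le\theta^{-2}D$.

By the Schur test, the integral operators with kernels $B_i$ have norm at most $2\theta^2$.
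Therefore
\[
\E_1(B_1B_2)-t^2=\E_1\big(B_2(\E_3B_1-t)\big)+t(\E_1B_2-t)
\]
has squared norm $O(\theta^2D)$, and the same holds for $\E_1(B_1B_3)-t^2$.
The function $\E_1(B_2B_3(1-B_1))$ is bounded by $4\theta^4$ and has integral at most $\theta^{-2}D$.
Hence $\|\E_1\omega-2t^2\|^2\lesssim\theta^2D$, and by symmetry this holds in each coordinate.
Consequently
\begin{equation}\label{eq:xi}
(\tau-t)^2\lesssim\theta^2D,\qquad\sum_j\|\xi_j\|^2\le V+O(\theta D).
\end{equation}

We also need a linear bound for $\tau-t$. We have
\[
\int\omega=\frac23\sum_k\int B_iB_j+\frac13\Pi(B)=2t^2+\frac{4t}3\Big(\sum_i\int B_i-3t\Big)+O(\theta^{-2}D),
\]
while \eqref{eq:L1} gives
\[
\sum_i\int B_i-3\tau=\int\Big(\phi-\prod_i(1-B_i)\Big)=O\big(D/(\theta t)\big).
\]
So $3(\tau-t)=4t(\tau-t)+O(\theta^{-2}D)$.
Together with \eqref{eq:xi} this yields
\begin{equation}\label{eq:tau}
t|\tau-t|+|\tau^2-t^2|\lesssim\theta D.
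\end{equation}

\emph{Step 3: conclusion.}
By the definition of $\omega$,
\[
\sum_i\psi B_i+\psi\prod_i(1-B_i)=\psi+\psi\omega\le\psi+\omega.
\]
Since $\psi^{(i)}\ge U_i$, integration gives $\nu:=3\tau-\sum\alpha_i\ge\nu_0$.
For the same reason $\E_i(\psi B_j)\ge\E_iH_j$ for $j\ne i$.
Put $\lambda_i=\E_i(\phi H_i)$.
Then $0\le\lambda_i\le\alpha_i$, $\int\lambda_i=s\gamma_i$, and $\E_i(\psi B_i)\ge\alpha_i-\lambda_i$.
Applying $\E_i$ to the last display, we see that the hypotheses of Lemma~\ref{lem:core} are satisfied.
Note also that $\tau\ge t/2$.
Combining that lemma with \eqref{eq:Lambda}, \eqref{eq:UH}, \eqref{eq:xi}, and \eqref{eq:tau}, and keeping the unused term $V/20$, we obtain
\[
s^{-3}(\Theta(\phi)-h(\delta))\ge c(D+t\nu)-O(\theta D)
\]
with an absolute $c>0$.
For small $t$ this gives $D+t\nu\lesssim\Theta(\phi)-h(\delta)$.

Let $A_i$ be the indicator of $\{H_i>1/2\}$, so that $|A_i-H_i|\le2H_i(1-H_i)$.
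By \eqref{eq:frac} and \eqref{eq:Delta} we have $\Delta(U,A)\lesssim D$.
Finally, $|\sum\int A_i-3t|\le2\sum\gamma_i+\nu+3|\tau-t|$, and \eqref{eq:tau} completes the proof.
\end{proof}

\subsection{Functions of arbitrary density}
Differentiation gives
\[
h'(\delta(t))=s^3\,\frac{9-10t}{3-4t}=3+O(t),\qquad h''(1)=\frac{52}9.
\]
After decreasing $t_1$ we may assume that $5\le h''\le6$ on $[\delta(t_1),1]$.

\begin{corollary}\label{cor:tangent}
Let $t$ be sufficiently small and $\delta=\delta(t)$.
Let $0\le\phi\le1$ have arbitrary integral $\tilde\delta$, define $U$ by \eqref{eq:U}, and put
\[
\Xi(\phi)=\Theta(\phi)-h(\delta)-h'(\delta)(\tilde\delta-\delta).
\]
Then there is a $\{0,1\}$-valued triple $A$ with
\[
\Delta(U,A)+t\Big|\sum_i\int A_i-3t-\frac{3(\delta-\tilde\delta)}{3-4t}\Big|\lesssim\Xi(\phi).
\]
In particular, $\Xi(\phi)\ge0$.
\end{corollary}
\begin{proof}
Let $\psi=1-\phi$, $\eta=1-\tilde\delta$, and $W=\sum_j\|\E_j\psi\|^2\ge3\eta^2$.
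Since $\Theta(\psi)\le\|\E_j\psi\|^2$ for each $j$,
\[
\Theta(\phi)=1-3\eta+W-\Theta(\psi)\ge1-3\eta+\tfrac23W.
\]
On the other hand, $h(\delta)+h'(\delta)(\tilde\delta-\delta)=1-3\eta+O(t^2+t\eta)$.
Thus $\Xi(\phi)\ge W/3-O(t^2)$.
If $\tilde\delta<\delta(t_1)$ and $t$ is small compared with $t_1$, this gives $\Xi(\phi)\gtrsim(\tilde\delta-\delta)^2$.
If $\tilde\delta\ge\delta(t_1)$, then $\Theta(\phi)\ge h(\tilde\delta)$ by Proposition~\ref{prop:stab} (or trivially, if $\tilde\delta=1$), and
\[
\Xi(\phi)\ge\Theta(\phi)-h(\tilde\delta)+(\tilde\delta-\delta)^2.
\]

Suppose that $|\tilde\delta-\delta|\ge t$.
Then $t^2+W\lesssim\Xi(\phi)$, and $A=0$ works because $|U_i|\lesssim\psi^{(i)}+t$.

Otherwise $\tilde\delta=\delta(\tilde t)$ with $|\tilde t-t|\le|\tilde\delta-\delta|/2\le t/2$.
Take the triple $A$ given by Proposition~\ref{prop:stab} for $\tilde t$.
Replacing $\tilde t$ by $t$ changes $U_i$ by $O(|\tilde t-t|)$ uniformly, and changes $N$ by a bounded factor.
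Since $\delta-\tilde\delta=(3-4t)(\tilde t-t)-2(\tilde t-t)^2$, the claim follows.
\end{proof}

The triple $A$ was defined by explicit formulas, so it is jointly measurable when $\phi$ depends measurably on a parameter.

\section{The optimal bound near full measure}
A graph that is close to a regular union of complete tripartite graphs has an integer number of components.
The next lemma makes this quantitative.

\begin{lemma}\label{lem:integer}
Let $A$ be a $\{0,1\}$-valued triple, and suppose that
\[
\sum_{i\ne j}\|\E_jA_i-t\|^2+t\Big|\sum_i\int A_i-3t\Big|+\Pi(A)\le\epsilon.
\]
Then $t^3\dist(1/t,\Z)\lesssim\epsilon$.
\end{lemma}
\begin{proof}
Write $\alpha_i=\int A_i$ and $p_{ij}=\E_jA_i$, and define $e_{ij}$ by $1+e_{ij}=(t/\max(p_{ij},t/2))^{1/2}$.
Then
\[
|e_{ij}|\lesssim\min(1,|p_{ij}-t|/t),\qquad e_{ij}=-\frac{p_{ij}-t}{2t}+O\Big(\frac{(p_{ij}-t)^2}{t^2}\Big).
\]
By the Cauchy--Schwarz inequality, the integral operator with kernel
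\[
\tilde A_i=t\inv A_i(1+e_{ij})(1+e_{ik})
\]
has norm at most $1$.

We have $\int A_ie_{ij}=\int p_{ij}e_{ij}=-(\alpha_i-t)/2+O(\epsilon/t)$ and $\int A_ie_{ij}^2=O(\epsilon/t)$.
Expanding the square therefore gives
\begin{equation}\label{eq:HS}
\frac13\sum_i\int\tilde A_i^2=\frac1{3t^2}\sum_i\big(\alpha_i-2(\alpha_i-t)\big)+O(\epsilon/t^3)=\frac1t+O(\epsilon/t^3).
\end{equation}
Next, $3\int A_1A_2A_3=\sum_k\int p_{ik}p_{jk}-\Pi(A)=3t^2+O(\epsilon)$.
The function
\[
q_j=\E_j(A_1A_2A_3)=p_{ij}p_{kj}-\E_j(A_iA_k(1-A_j))
\]
satisfies $\int|q_j-t^2||e_{ij}|\lesssim\epsilon$.
Hence $\int q_je_{ij}=-t(\alpha_i-t)/2+O(\epsilon)$ and $\int q_je_{ij}^2=O(\epsilon)$.
Expanding the product of the six factors $1+e_{ij}$, we get
\begin{equation}\label{eq:trace}
\int\tilde A_1\tilde A_2\tilde A_3=\frac1t+O(\epsilon/t^3).
\end{equation}

Let $\sigma_{i,1}\ge\sigma_{i,2}\ge\cdots$ be the singular values of $\tilde A_i$, and put $\lambda_n=\frac13\sum_i\sigma_{i,n}^2\in[0,1]$.
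The left-hand side of \eqref{eq:HS} equals $\sum_n\lambda_n$.
The left-hand side of \eqref{eq:trace} is the trace of a product of the three operators.
By Horn's inequality \cite{Horn} it is at most $\sum_n\sigma_{1,n}\sigma_{2,n}\sigma_{3,n}\le\sum_n\lambda_n^{3/2}$.
Consequently
\[
\dist\Big(\sum_n\lambda_n,\Z\Big)\le\sum_n\min(\lambda_n,1-\lambda_n)\le4\sum_n(\lambda_n-\lambda_n^{3/2})\lesssim\epsilon/t^3,
\]
and \eqref{eq:HS} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Let $\phi$ be a model of density $\delta=\delta(t)$ over $K$, and put $\epsilon=\max\kappa_\phi-h(\delta)$.
For the lower bound we use both $\kappa_\phi(\id)$ and the average of $\kappa_\phi$.
The first gives
\[
0\le\int\Xi(\phi_{a,b})\dif a\dif b=\kappa_\phi(\id)-h(\delta)\le\epsilon.
\]
Apply Corollary~\ref{cor:tangent} to each $\phi_{a,b}$, obtaining triples $U^{a,b}$ and $A^{a,b}$.

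We glue these triples together on the spaces $\Omega_i=K\times[0,1]$, whose points we denote by $(y_i,x_i)$.
Any two of the equations $a=y_1$, $b=y_2$, $a\inv b=y_3$ determine a Haar distributed pair $(a,b)$.
Define $U_i$ and $A_i$ as $U_i^{a,b}$ and $A_i^{a,b}$, where $(a,b)$ is determined by the two equations not involving $y_i$.
The conditional expectations $\E_j$ of the glued functions are averages of the corresponding ones in the fibers.
Since the densities of the $\phi_{a,b}$ average to $\delta$, Jensen's inequality gives
\begin{equation}\label{eq:glued}
\Delta(U,A)+t\Big|\sum_i\int A_i-3t\Big|\lesssim\epsilon.
\end{equation}
Moreover, $\E_kU_i=\E_kU_j$ and $\int U_i=t$, so $\int U_iU_j\ge t^2$.
The substitution $(y_1,y_2,y_3)=(ga,b,a\inv b)$ in \eqref{eq:kappa} yields
\[
h(\delta)+\epsilon\ge\int_K\kappa_\phi=s^3\int\prod_i(1-U_i)\ge h(\delta)+s^3\Big(t^2-\int U_1U_2U_3\Big).
\]
Thus $\int U_1U_2U_3\ge t^2-O(\epsilon)$.

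On the other hand, $R_k=U_k-A_k$ satisfies $|R_k|\le2$ and $R_k\le t(1-A_k)+|R_k|1_{\{|R_k|>t\}}$.
Therefore
\[
\int A_iA_jR_k\le t\int A_iA_j(1-A_k)+N(R_k)+\|\E_jA_i-t\|\,\big\|\E_j|R_k|\big\|.
\]
By \eqref{eq:glued} we have $\int A_1A_2A_3=t^2-\Pi(A)/3+O(\epsilon)$.
Lemma~\ref{lem:light} with $\theta=2$ now gives
\[
\int U_1U_2U_3\le t^2-(\tfrac13-t)\Pi(A)+O(\epsilon).
\]
So $\Pi(A)\lesssim\epsilon$, and Lemma~\ref{lem:integer} proves the lower bound.

For the upper bound let $n$ be the integer nearest to $1/t$.
Divide $[0,1]$ into $n$ equal intervals, and let $\phi_n(x)=1$ if $x_1,x_2,x_3$ lie in three different intervals, and $\phi_n(x)=0$ otherwise.
Then $\int\phi_n=\delta_n$ and $\Theta(\phi_n)=\delta_n(1-2/n)^3=h(\delta_n)$.
Move $\phi_n$ linearly towards $0$ or $1$ until its integral equals $\delta$.
Along this path each $\E_j\phi$ is a constant of size $1-O(t)$, so $\int\phi^{(j)}\phi^{(k)}\dif x_i=1-O(t)$ everywhere.
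As the path is monotone, the derivative of $\Theta$ with respect to the density is $3+O(t)$.
The same is true of $h$.
Hence
\[
m(\delta)-h(\delta)\lesssim t|\delta-\delta_n|\lesssim t^3\dist(1/t,\Z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polygon}]
Theorem~\ref{thm:value} gives $M_*=m=h$ at $\delta_n$ and at $\delta_{n+1}$.
Let $\ell$ be the affine function that agrees with $h$ at these two points.
For $\delta=\delta(t)$ between them,
\[
\ell(\delta)-h(\delta)\lesssim(\delta-\delta_n)(\delta_{n+1}-\delta)\lesssim t^4\dist(1/t,\Z).
\]
So for large $n$ we have $\ell<M_*\le m$ on $(\delta_n,\delta_{n+1})$.
To the left of this interval $\ell$ lies below the tangent to $h$ at $\delta_n$, and to the right it lies below the tangent at $\delta_{n+1}$.
By Corollary~\ref{cor:tangent} both tangents lie below $m$ on all of $[0,1]$.
Thus $\ell\le m$ everywhere, with equality at $\delta_n$ and $\delta_{n+1}$.
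It follows that $\mc=\ell$ on $[\delta_n,\delta_{n+1}]$.
\end{proof}

\section{Combinatorial applications}
For a countable amenable group $\Gamma$ and $E\subset\Gamma$, the correspondence principle in \cite[Lemma 5.2]{CZ} provides an ergodic $\Gamma$-action and a set $A$ with
\[
\mu(A)\ge\ud(E),\qquad\mu(T^{g_1}A\cap\dots\cap T^{g_r}A)\le\ud(g_1E\cap\dots\cap g_rE)
\]
for all $g_1,\dots,g_r\in\Gamma$, where $\ud$ is the upper Banach density.
Taking $\Gamma=G\times G$ and using Theorem~\ref{thm:erg} and the monotonicity of $M_G$, we obtain the following improvement of \cite[Theorem 0.2]{CZ}.

\begin{corollary}
If $G$ is countable and amenable, $E\subset G\times G$, and $\epsilon>0$, then
$\ud(E\cap(g,\id)E\cap(g,g)E)>M_G(\ud(E))-\epsilon$
for a left and right syndetic set of $g$.
\end{corollary}

For finite groups we apply Theorem~\ref{thm:erg} to a free group, so the removal of amenability is used here.

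\begin{proof}[Proof of Theorem~\ref{thm:combi}]
Suppose that for some $\epsilon$ there are sets $E_n\subset\Gamma_n\times\Gamma_n$ for which the proportion of good elements $g$ tends to $0$.
We may assume that their densities converge to some $\delta$.
Let $G$ be the free group on $s_1,s_2,\dots$, and let $\pi_n:G\to\Gamma_n$ be the random homomorphism that sends the generators to independent uniform elements.
We also write $\pi_n$ for the induced map $G^2\to\Gamma_n^2$.

Let $X=\{0,1\}^{G^2}$ with the action $(T^wx)_v=x_{vw}$, and let $A=\{x:x_{\id}=1\}$.
The image of the uniform measure on $\Gamma_n^2$ under $p\mapsto(1_{E_n}(\pi_n(v)p))_{v\in G^2}$ is a random invariant measure $\mu_n$ on $X$.
Along a subsequence, $\mu_n$ converges in distribution to a random invariant measure $\mu$, and $\mu(A)=\delta$ almost surely.

We claim that $\mu$ is almost surely ergodic.
Let $u$ be the indicator of a cylinder set whose coordinates involve only $s_1,\dots,s_j$, and put $w_i=(s_{2i},s_{2i+1})$.
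For $i>j$ the elements $\pi_n(w_i)$ are independent, uniform, and independent of $\pi_n(s_1),\dots,\pi_n(s_j)$.
Hence the expectation of
\[
\Big\|\frac1N\sum_{i=j+1}^{j+N}T^{w_i}u-\int u\dif\mu_n\Big\|^2_{L^2(\mu_n)}
\]
is at most $1/N$.
This quantity is a continuous function of the measure, so the same bound holds for $\mu$.
Thus the projection of $u$ onto the invariant functions is almost surely constant.
There are countably many cylinder sets, and the claim follows.

If the generator $s_i$ does not appear in $g\in G$, then $\pi_n(gs_i)$ is uniformly distributed.
By our assumption and the continuity of $M_*$, the correlations of $A$ with respect to $\mu$ almost surely satisfy
\[
c_{gs_i}\le M_*(\delta)-\epsilon/2\le M_G(\delta)-\epsilon/2
\]
for all such $g$ and $i$.
For any finite $F\subset G$, a generator that does not appear in $F$ then lies outside $FR_{\epsilon/2}$.
This contradicts Theorem~\ref{thm:erg}.
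\end{proof}

\appendix
\section{Prescribed correlation sequences}
The following construction combines the Bernoulli examples of \cite{Chu} and \cite[Theorem B.1]{CZ} with a compact factor.
Applied to a model with $\max\kappa_\phi<M_G(\delta)+\epsilon$, it proves the last assertion of Theorem~\ref{thm:erg}, since $\{\id\}$ is not syndetic in an infinite group.

\begin{proposition}\label{prop:sharp}
Let $G$ be countably infinite, and let $\phi$ be a model of density $\delta$ over a compactification $K$ of $G$.
There are an ergodic system and a set $A$ with $\mu(A)=\delta$ such that $c_{g\inv}=\kappa_\phi(g)$ for all $g\ne\id$.
\end{proposition}
\begin{proof}
Give $X=K^2\times[0,1]^G\times[0,1]^G\times[0,1]^G\times[0,1]^{G\times G}$ the product measure, and define
\[
T_1^gT_2^l(a,b,x,y,z,w)=\big(ga,\ lb,\ (x_{kg})_k,\ (y_{kl})_k,\ (z_{l\inv kg})_k,\ (w_{kg,k'l})_{k,k'}\big).
\]
The action of $G\times G$ on $K^2$ is ergodic.
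On the remaining coordinates it is a generalized Bernoulli shift in which every orbit of indices is infinite, so it is weakly mixing.
Hence $X$ is ergodic.

Let $A=\{w_{\id,\id}<\phi_{a,b}(x_\id,y_\id,z_\id)\}$, which has measure $\delta$.
For $g\ne\id$, integration over $w_{\id,\id}$, $w_{g,\id}$, and $w_{g,g}$ gives
\[
c_{g\inv}=\int\phi_{a,b}(x_\id,y_\id,z_\id)\,\phi_{ga,b}(x_g,y_\id,z_g)\,\phi_{ga,gb}(x_g,y_g,z_\id).
\]
Each of $x_\id$, $z_g$, and $y_g$ appears in only one factor.
Integrating them out, we obtain \eqref{eq:kappa}.
\end{proof}

\end{document}
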